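\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ED}{ED}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Closed embeddings into flexible varieties]{Closed embeddings into flexible varieties with small orbits}
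\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth flexible variety and let $Z$ be an affine variety with $\max(2\dim Z+1,\dim TZ)\le\dim X$. Kaliman found a closed embedding $Z\to X$ when a vector group acts on $X$ with all orbits of dimension at least $\dim Z$. We prove that orbits of dimension at least $2$ suffice, whatever the dimension of $Z$, if $\Pic X$ is torsion. A closed embedding also exists whenever $X$ is the product of an arbitrary smooth flexible variety with $\A^2$, and a locally closed embedding always exists. The main tool is the fact that any two closed subvarieties of codimension at least $2$ in an affine space can be made disjoint by an automorphism.
\end{abstract}

\subjclass[2020]{14E25, 14R10, 14R20}
\keywords{Closed embedding, flexible variety, locally nilpotent derivation, finite morphism}
\maketitle

\section{Introduction}

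We work with reduced varieties over an algebraically closed field $\bk$ of characteristic zero. For an affine variety $Z$, possibly singular or reducible, put $\ED(Z)=\max(2\dim Z+1,\dim TZ)$, where $TZ$ is the Zariski tangent bundle. Let us call a variety $X$ \emph{universal} if every affine variety $Z$ with $\ED(Z)\le\dim X$ has a closed embedding into $X$. Affine spaces are universal by a theorem of Holme \cite{Hol} (see also \cite{Swan, Ka91, Sr}). The bound cannot be lowered for affine spaces \cite{BMS} or for other linear algebraic groups \cite{FvS}. Feller and van Santen \cite{FvS} embedded every smooth affine $Z$ into every simple group of dimension greater than $\ED(Z)$, and Kaliman \cite{Ka22} proved that special linear and symplectic groups are universal.

These targets are flexible, that is, their tangent spaces are spanned by the velocity vectors of $\G_a$-actions. If $X$ is any smooth flexible variety and $\ED(Z)\le\dim X$, then there is an injective immersion $Z\to X$ \cite[Theorem 3.7]{Ka21} (see also \cite{Ku}). Kaliman asked in \cite{Ka21} whether there is a closed embedding, so the question is whether all smooth flexible varieties are universal. A holomorphic counterpart for Stein manifolds with the density property is proved in \cite{AFRW}. The difficulty is properness. Theorem 1.1 of \cite{Ka22} achieves it when $X$ has a $\G_a^m$-action all of whose orbits have dimension at least $\dim Z$. To conclude from this that $X$ is universal one needs orbits of about half the dimension of $X$. Our main results replace this by conditions that do not grow with $\dim X$.

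\begin{thm}\label{t1}
Let $X$ be a smooth flexible variety with torsion Picard group. If $X$ has a $\G_a^m$-action all of whose orbits have dimension at least $2$, then $X$ is universal.
\end{thm}

\begin{thm}\label{t2}
Let $X_1$ and $X_2$ be smooth flexible varieties. The following varieties $X$ are universal:
\begin{enumerate}
\item $X_1\times\A^2$ and, more generally, every smooth flexible variety which is a principal $\G_a^2$-bundle over a quasi-affine variety;
\item $X_1\times\A^1$, if $\Pic X_1$ is torsion;
\item $X_1\times X_2$, if $\Pic X_1$ and $\Pic X_2$ are torsion.
\end{enumerate}
\end{thm}

In both theorems we construct a finite morphism $\A^{n-4}\to X$, where $n=\dim X\ge4$, and then apply the following criterion.

\begin{thm}\label{t3}
Let $X$ be a smooth flexible variety which admits a finite morphism $\A^m\to X$; for instance, suppose that some unipotent group acts on $X$ with at least one orbit of dimension $m$. Let $\psi:X\to Y$ be a finite surjective morphism, $S\subset Y$ a closed subset of codimension at least $2$ (possibly empty), and $Z$ an affine variety with $\ED(Z)\le\dim X$. Assume that either
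\begin{enumerate}
\item $\dim Z\le m-2$, or
\item $\dim Z\le m$ and $\dim Z<\codim_YS$.
\end{enumerate}
Then $Z$ is isomorphic to a closed subvariety of $Y$ disjoint from $S$.
\end{thm}

Case (2) contains \cite[Theorem 1.1]{Ka22}, with no assumption on $\Pic X$. Case (1) removes the hypothesis $\dim Z<\codim_YS$ of \cite[Corollaries 1.3 and 1.5]{Ka22} in the following situations.

\begin{cor}\label{c1}
Let $X$ be either a connected linear algebraic group of dimension at least $2$ without nontrivial characters, or a variety of dimension at least $10$ as in Theorem \ref{t1} or \ref{t2}. Let $X\to Y$ be a finite surjective morphism and let $S\subset Y$ be any closed subset of codimension at least $2$. Then every affine variety $Z$ with $\ED(Z)\le\dim X$ is isomorphic to a closed subvariety of $Y$ disjoint from $S$.
\end{cor}

Codimension $2$ is optimal here, since the complement of the coordinate hyperplanes in $\A^n$ contains no affine line.

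We do not decide whether every smooth flexible variety is universal. For an arbitrary one we can upgrade the injective immersion of \cite{Ka21}, which need not be an isomorphism onto its image, as follows.

\begin{thm}\label{t4}
Let $X$ be a smooth flexible variety. Every affine variety $Z$ with $\ED(Z)\le\dim X$ is isomorphic to a locally closed subvariety of $X$.
\end{thm}

Section 2 contains the general position arguments, which follow \cite{AFKKZ} and \cite{Ka21}. In Section 3 we show that two subvarieties of codimension at least $2$ in $\A^n$ can be made disjoint by an automorphism. Section 4 proves Theorems \ref{t3} and \ref{t4}. As in \cite{FvS}, properness is secured first, by means of Noether normalization, and is kept while the map is perturbed. Theorems \ref{t1} and \ref{t2} are proved in Sections 5 and 6. The idea there is to enclose the improperness of a map from an affine space in the common zeros of two functions $a$ and $b$, and to pass to a smaller affine space on which an identity $ua+vb=1$ holds. High powers of $u$ and $v$ then serve as the times of two commuting flows.

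\section{Flexible varieties}

A set of negative dimension is understood to be empty, and the empty set has infinite codimension.

\begin{defi}
A smooth irreducible quasi-affine variety $X$ of dimension at least $2$ is \emph{flexible} if each tangent space $T_xX$ is spanned by the velocity vectors of $\G_a$-actions on $X$. Equivalently, the group generated by all $\G_a$-actions is transitive on $X$ \cite{AFKKZ, FKZ}. We write a $\G_a$-action as $\exp(t\delta)$, where $\delta$ is the corresponding locally nilpotent derivation of $\bk[X]$.
\end{defi}

We use two known results. The first is due to Flenner, Kaliman and Zaidenberg \cite[Theorem 0.1 and Proposition 1.8 in the arXiv version]{FKZ}. For the second see \cite{Ro} and \cite[\S\S 1--3]{PV}.

\begin{thm}\label{fkz}
Let $X$ be a smooth flexible variety and let $S\subset X$ be a closed subset of codimension at least $2$. Then $X\setminus S$ is flexible, and every $\G_a$-action on $X\setminus S$ extends to an action on $X$ preserving $S$.
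\end{thm}

\begin{thm}\label{ros}
Let a unipotent group $U$ act on an irreducible quasi-affine variety $X$. Every orbit is closed and isomorphic to an affine space. The field $\bk(X)^U$ is the fraction field of $\bk[X]^U$, and its transcendence degree is the codimension of a general orbit.
\end{thm}

\begin{nota}\label{n1}
Let $X$ be a smooth flexible variety of dimension $n$, let $S\subset X$ be closed of codimension at least $2$, and put $X^\circ=X\setminus S$. Given $\G_a$-actions $\exp(t\delta_1),\dots,\exp(t\delta_s)$ on $X$ preserving $S$, put $H=\A^s$ and
\[
h.x=\exp(h_s\delta_s)\circ\dots\circ\exp(h_1\delta_1)(x),\qquad h\in H,\ x\in X.
\]
The map $(h,x)\mapsto(h,h.x)$ is an automorphism of $H\times X$. For $x\in X^\circ$ let $\Gamma_x\subset H$ be the set of points at which $h\mapsto h.x$ is not a submersion. These sets are the fibers of a closed subset of $H\times X^\circ$.
\end{nota}

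The next lemma is a version of \cite[Proposition 1.16]{AFKKZ}.

\begin{lem}\label{spray}
The actions in Notation \ref{n1} can be chosen so that $\codim_H\Gamma_x>n$ for all $x\in X^\circ$. In this case, for every closed $W\subset X$ and every $x\in X^\circ$,
\begin{equation}\label{e1}
\codim_H\{h\mid h.x\in W\}\ge\codim_XW.
\end{equation}
\end{lem}

\begin{proof}
By Theorem \ref{fkz} there are finitely many actions preserving $S$ whose velocity vectors span $T_xX$ at every $x\in X^\circ$. Let $H^0$ and $\Gamma^0_x$ correspond to this sequence. Then $0\notin\Gamma^0_x$, so $\Gamma_x^0$ is a proper closed subset of $H^0$. Repeat the sequence $n+1$ times, so that $H=(H^0)^{n+1}$. For $h=(h^1,\dots,h^{n+1})$ put $x_0=x$ and $x_j=h^j.x_{j-1}$. If $h\in\Gamma_x$, then $h^j\in\Gamma^0_{x_{j-1}}$ for every $j$, because the later factors act by automorphisms. Each of these $n+1$ conditions is a nontrivial condition on $h^j$ once $h^1,\dots,h^{j-1}$ are fixed. Hence $\codim\Gamma_x>n$. Outside $\Gamma_x$ the map $h\mapsto h.x$ is smooth, and \eqref{e1} follows.
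\end{proof}

From now on $H$ is chosen as in Lemma \ref{spray}.

\begin{lem}\label{gen}
Let $Z\subset\A^M$ be a closed subvariety with $\dim Z\le n$ and let $f:Z\to X^\circ$ be a morphism. Let $\Lambda$ be the space of polynomial maps $\A^M\to H$ of degree at most $2$, and put $f_\lambda(z)=\lambda(z).f(z)$ for $\lambda\in\Lambda$.
\begin{enumerate}
\item Let $1\le l\le3$ and let $W\subset X^l$ be locally closed. For a general $\lambda$, the $l$-tuples of distinct points of $Z$ which $f_\lambda$ sends into $W$ form a set of dimension at most $l\dim Z-\codim W$.
\item Let $W\subset TX$ be closed. For a general $\lambda$, the nonzero vectors $\xi\in TZ$ with $df_\lambda(\xi)\in W$ form a set of dimension at most $\dim TZ-\codim W$.
\end{enumerate}
\end{lem}

\begin{proof}
Evaluation at three or fewer distinct points is a linear surjection $\Lambda\to H^l$. In particular, the pairs $(\lambda,z)$ with $\lambda(z)\in\Gamma_{f(z)}$ form a set of dimension less than $\dim\Lambda$. So there is a dense open $\Lambda_0\subset\Lambda$ such that $\lambda(z)\notin\Gamma_{f(z)}$ for all $\lambda\in\Lambda_0$ and $z\in Z$.

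For fixed distinct points $z_1,\dots,z_l$ the map $\Lambda_0\to X^l$, $\lambda\mapsto(f_\lambda(z_i))_i$, is a submersion. For a fixed nonzero $\xi\in T_zZ$ the map $\lambda\mapsto(\lambda(z),d\lambda(\xi))$ is a linear surjection onto $TH$. It follows that the map $\Lambda_0\to TX$, $\lambda\mapsto df_\lambda(\xi)$, is a submersion too. In both cases the preimage of $W$ in $\Lambda_0$ has codimension at least $\codim W$. Now let the points, or the vector, vary, and take a general fiber of the resulting incidence set over $\Lambda_0$.
\end{proof}

\section{Subvarieties of codimension two}

The substitution $\eps\mapsto\rho\eps$, which clears denominators in the next proof, is borrowed from Quillen's patching argument \cite{Qu}.

\begin{prop}\label{monic}
Let $R$ be a finitely generated $\bk$-domain and let $P_1,P_2\in R[t]$ be monic polynomials of positive degree. Then there are $x,y\in R$ such that $P_1(x)$ and $P_2(y)$ generate the unit ideal of $R$.
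\end{prop}

\begin{proof}
Let $N=\deg P_1$ and $F(t,\eps)=\eps^NP_1(t/\eps)$. This is a form of degree $N$ with $F(1,0)=1$ and $F(t,1)=P_1(t)$. Call $a\in R$ \emph{admissible} if $a=0$ or if there are
\[
x\in1+\eps R_a[\eps],\qquad y\in R_a[\eps]
\]
such that $F(x,\eps)$ and $P_2(y)$ have no common zero on $\Spec R_a[\eps]$. It is enough to prove that $1$ is admissible, since we can then put $\eps=1$. By Lagrange interpolation the leading coefficient $1$ of $P_2$ is a $\bk$-linear combination of values $P_2(c)$ with $c\in\bk$. Hence it is enough to prove the following.

\smallskip\noindent
\emph{Claim. If $a$ is admissible and $b\in P_2(c)R$ with $c\in\bk$, then $a+b$ is admissible.}
\smallskip

If $a=0$, take $x=1$ and $y=c$. So suppose that $a\ne0$ and $a+b\ne0$. Replacing $R$ by $R_{a+b}$, we may assume that $aR+bR=R$, and we have to show that $1$ is admissible. Let $x,y$ be as in the definition for $a$, and put $g=F(x,\eps)\in1+\eps R_a[\eps]$. Since $g$ is invertible modulo $\eps^2$, we can write
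\[
x=g^2p+\eps^2h,\qquad p\in1+\eps R_a[\eps],\quad h\in R_a[\eps].
\]
Choose $M\ge1$ so that $a^{M-1}$ clears the denominators of $x,g,p,h$, and choose $\rho\in a^MR$ with $1-\rho\in bR$. For $\phi\in R_a[\eps]$ write $\tilde\phi(\eps)=\phi(\rho\eps)$. Then $\tilde x,\tilde g,\tilde p\in1+a\eps R[\eps]$ and $\rho\tilde h\in R[\eps]$. Put
\[
x'=\tilde g^2\tilde p+\rho\eps^2\tilde h\in1+\eps R[\eps].
\]
From $\tilde x=\tilde g^2\tilde p+\rho^2\eps^2\tilde h$ we get $\rho x'=\tilde x-(1-\rho)\tilde g^2\tilde p$. As $F$ is homogeneous and $F(\tilde x,\rho\eps)=\tilde g$, there is $e\in R[\eps]$ with
\[
\rho^NF(x',\eps)=F\bigl(\tilde x-(1-\rho)\tilde g^2\tilde p,\ \rho\eps\bigr)=\tilde g\cdot\bigl(1+(1-\rho)\tilde ge\bigr).
\]
Thus the zeros of $F(x',\eps)$ lie in the union of the two \emph{disjoint} closed subsets
\[
V_0=\{\tilde g=0\},\qquad V_1=\{1+(1-\rho)\tilde ge=0\}
\]
of $\Spec R[\eps]$. The function $a$ has no zeros on $V_0$, because $\tilde g\equiv1\pmod a$. So $\tilde y$ is regular on $V_0$, and $P_2(\tilde y)$ has no zeros there by the choice of $x$ and $y$. On $V_1$ the function $1-\rho$ has no zeros, and hence neither has its divisor $P_2(c)$. Choose $y'\in R[\eps]$ equal to $\tilde y$ on $V_0$ and to $c$ on $V_1$. Then $F(x',\eps)$ and $P_2(y')$ have no common zero, which proves the Claim.
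\end{proof}

\begin{thm}\label{move}
Let $S_1,S_2\subset\A^n$, $n\ge2$, be closed subsets of codimension at least $2$. Then there is an automorphism $\alpha$ of $\A^n$ with $\alpha(S_1)\cap S_2=\emptyset$. In particular, $\A^n$ has a closed subvariety which is isomorphic to $\A^{n-2}$ and disjoint from $S_2$.
\end{thm}

\begin{proof}
After a general linear change of coordinates, both $S_1$ and $S_2$ are finite over $\A^{n-2}$ under the projection $(z,t_1,t_2)\mapsto z$. Then so is the fiber product $S_1\times_{\A^{n-2}}S_2$, whose points are the pairs $(z,t_1,t_2)\in S_1$, $(z,t_1',t_2')\in S_2$. Hence there are monic polynomials $P_1,P_2$ of positive degree over $R=\bk[z]$ such that $P_1(t_1'-t_1)=P_2(t_2'-t_2)=0$ for all such pairs. Take $x,y$ from Proposition \ref{monic} and put
\[
\alpha(z,t_1,t_2)=(z,\ t_1+x(z),\ t_2+y(z)).
\]
A point of $\alpha(S_1)\cap S_2$ would give a common zero of $P_1(x)$ and $P_2(y)$. For the last statement let $S_1$ be a linear subspace of codimension $2$.
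\end{proof}

\section{Criterion of embeddability}

\begin{nota}\label{n2}
Let $K=\bk((\tau))$ and $\cO=\bk[[\tau]]$, and let $|\cdot|$ be the $\tau$-adic absolute value. For $w\in K^M$ put $\|w\|=\max(1,|w_1|,\dots,|w_M|)$. If $\phi$ is a polynomial over $\bk$ of degree at most $C$, then $|\phi(w)|\le\|w\|^C$. We use the valuative criterion in the following form. A morphism $f$ from a closed subvariety $W\subset\A^M$ to a variety $X$ is finite if $\|w\|=1$ for every $w\in W(K)$ with $f(w)\in X(\cO)$.
\end{nota}

\begin{lem}\label{growth}
Let $W\subset\A^M$ be a closed subvariety, $X$ a variety, and $(h,f):W\to\A^p\times X$ a finite morphism. Then there is $C\ge1$ such that $\|w\|\le\|h(w)\|^C$ for all $w\in W(K)$ with $f(w)\in X(\cO)$.
\end{lem}

\begin{proof}
Cover $X$ by finitely many affine open sets $X_j$. Over $\A^p\times X_j$ each coordinate $w_i$ satisfies a monic equation whose coefficients are polynomials in $h$ over $\bk[X_j]$. Let $C\ge1$ bound the degrees of all these polynomials. If $f(w)\in X(\cO)$, then $f(w)\in X_j(\cO)$ for some $j$. The coefficients of the corresponding equations then have absolute value at most $\|h(w)\|^C$, and hence so do their roots.
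\end{proof}

\begin{prop}\label{emb}
Let $X$ be a smooth flexible variety, $S\subset X$ a closed subset of codimension at least $2$, and $\psi:X\to Y$ a finite morphism. Suppose that there is a finite morphism $g:\A^d\to X$ whose image misses $S$. Then for every affine variety $Z$ with $\dim Z\le d$ and $\ED(Z)\le\dim X$ there is a morphism $Z\to X\setminus S$ whose composition with $\psi$ is a closed embedding.
\end{prop}

\begin{proof}
We use Notation \ref{n1}. Embed $Z$ as a closed subvariety of some $\A^M$ and choose a finite morphism $\ell:Z\to\A^d$. By Lemma \ref{growth} there is $C_1$ with $\|z\|\le\|\ell(z)\|^{C_1}$ for all $z\in Z(K)$. The morphism
\[
H\times\A^d\to H\times X,\qquad (h,w)\mapsto(h,h.g(w)),
\]
is finite. So there is $C_2$ such that $h.g(w)\in X(\cO)$ implies $\|w\|\le\|h\|^{C_2}$. Fix an integer $N>2C_1C_2$, put $f=g(\ell_1^N,\dots,\ell_d^N)$, and define $f_\lambda:Z\to X\setminus S$ as in Lemma \ref{gen}. If $z\in Z(K)$ and $f_\lambda(z)\in X(\cO)$, then
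\[
\|\ell(z)\|^N\le\|\lambda(z)\|^{C_2}\le\|z\|^{2C_2}\le\|\ell(z)\|^{2C_1C_2}.
\]
Hence $\|\ell(z)\|=1$ and $\|z\|=1$. Thus $f_\lambda:Z\to X$ is finite for \emph{every} $\lambda\in\Lambda$.

The set $X\times_YX$ has codimension $n$ in $X^2$, and $2\dim Z<n$. By Lemma \ref{gen}(1) the map $\psi\circ f_\lambda$ is injective for a general $\lambda$.

Let $W\subset TX$ be the set of vectors annihilated by $d\psi$. Since $\psi$ is finite and the characteristic is zero, $X$ is a finite union of smooth irreducible locally closed subsets $X_i$ on each of which $\psi$ has injective differential. At a point of $X_i$ the kernel of $d\psi$ has dimension at most $n-\dim X_i$. So $\dim W\le n$, that is, $\codim W\ge n\ge\dim TZ$. By Lemma \ref{gen}(2), for a general $\lambda$ the nonzero vectors annihilated by $d(\psi\circ f_\lambda)$ form a set of dimension at most $0$. This set is stable under scaling, so it is empty. A finite injective morphism which is injective on all Zariski tangent spaces is a closed embedding.
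\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
By Theorem \ref{ros} an $m$-dimensional orbit of a unipotent group does give a finite morphism $g:\A^m\to X$. The set $S'=\psi^{-1}(S)$ has the same codimension as $S$. Take $H$ from Lemma \ref{spray} with $X^\circ=X$. By \eqref{e1}, after replacing $g$ by $h.g$ for a general $h\in H$, we have
\[
\codim_{\A^m}g^{-1}(S')\ge\codim_YS.
\]
In case (1), Theorem \ref{move} gives a closed subvariety of $\A^m$ which is isomorphic to $\A^{m-2}$ and misses $g^{-1}(S')$. In case (2), a general affine subspace of dimension $\dim Z$ misses $g^{-1}(S')$. Restrict $g$ to this subvariety and apply Proposition \ref{emb}.
\end{proof}

\begin{cor}\label{crit}
A smooth flexible variety $X$ of dimension $n$ is universal if and only if there is a finite morphism $\A^{\lfloor(n-1)/2\rfloor}\to X$. This always holds if $n\le4$.
\end{cor}

\begin{proof}
The condition is necessary because $\ED(\A^{\lfloor(n-1)/2\rfloor})\le n$. It is sufficient by Theorem \ref{t3}(2) with $Y=X$ and $S=\emptyset$. For $n\le4$ use a nontrivial $\G_a$-orbit.
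\end{proof}

The next proof uses the closure of a graph in the same way as the improperness set of \cite[Section 3]{Ka22}.

\begin{proof}[Proof of Theorem \ref{t4}]
We may assume that $d=\dim Z\ge1$. Take $H=\A^s$ from Lemma \ref{spray} with $X^\circ=X$, fix $x_0\in X$, and put $\varphi(h)=h.x_0$. Let $D=\PP^s\setminus H$, and let $V$ be the intersection of $D\times X$ with the closure of the graph of $\varphi$ in $\PP^s\times X$. Then $\dim V\le s-1$. A general linear subspace $L\subset H$ of dimension $d$ is cut out by $s-d$ general hyperplanes, so $V\cap(\PP(L)\times X)$ has dimension at most $d-1$. Its projection $\Sigma$ to $X$ is closed, and $\dim\Sigma\le d-1$.

All translates $v+L$ have the same set $\PP(L)$ of points at infinity. Hence, for every $v\in H$, the restriction of $\varphi$ to $v+L$ is finite over $X\setminus\Sigma$. By \eqref{e1} the codimension of $\varphi^{-1}(\Sigma)$ is at least $n-d+1>d$, so a general translate $v+L$ misses $\varphi^{-1}(\Sigma)$. We obtain a finite morphism $\A^d\to X\setminus\Sigma$. The variety $X\setminus\Sigma$ is flexible by Theorem \ref{fkz}, and Proposition \ref{emb} gives a closed embedding $Z\to X\setminus\Sigma$.
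\end{proof}

\section{Main Theorem I}

\begin{defi}
Let a unipotent group $U$ act on a smooth irreducible quasi-affine variety $X$ of dimension $n$, and let $q$ be the transcendence degree of $\bk[X]^U$. A \emph{partial quotient} is the morphism $\pi:X\to Q$ defined by a finitely generated subalgebra $\bk[Q]\subset\bk[X]^U$ of transcendence degree $q$. Let $J(\pi)$ be the closed set of points at which the fiber of $\pi$ has local dimension greater than $n-q$. We call $\pi$ \emph{tight} if $\codim_XJ(\pi)\ge2$. Note that adjoining finitely many invariants to $\bk[Q]$ can only shrink $J(\pi)$.

An action $\exp(t\delta)$ is \emph{proper over} an open set $X_0\subset X$ if the morphism $\A^1\times X_0\to X\times X_0$, $(t,x)\mapsto(\exp(t\delta)(x),x)$, is finite.
\end{defi}

\begin{lem}\label{tight}
If $\Pic X$ is torsion, then a tight partial quotient exists.
\end{lem}

\begin{proof}
Start with any partial quotient $\pi$. It is enough to remove one divisorial component $\Delta$ of $J(\pi)$ by adjoining invariants. Since $J(\pi)$ is invariant and $U$ is connected, $\Delta$ is invariant. Let $l\Delta$, $l\ge1$, be the divisor of $e\in\bk[X]$. The function $e$ has no zeros on the orbits outside $\Delta$, and these are affine spaces. So $e$ is invariant.

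Let $\nu$ be the valuation of $\Delta$ and let $\kappa$ be the residue field of its restriction to $\bk(X)^U$. The transcendence degree of $\bk(\Delta)$ over $\kappa$ is at most that of $\bk(X)$ over $\bk(X)^U$, which is $n-q$. Hence $\kappa$ has transcendence degree at least $q-1$. A nonzero element of $\kappa$ is the class of $a/b$, where $a,b\in\bk[X]^U$ and $\nu(a)=\nu(b)$. Replacing $a$ and $b$ by the regular invariants $ab^{l-1}/e^{\nu(b)}$ and $b^l/e^{\nu(b)}$, we may assume that $\nu(a)=\nu(b)=0$. So $\kappa$ is generated by restrictions of regular invariants to $\Delta$. After adjoining finitely many of these invariants we get a partial quotient $\pi'$ with $\dim\pi'(\Delta)\ge q-1$.

Suppose that $\Delta\subset J(\pi')$. Through a general point of $\Delta$ there passes a component of a fiber of dimension at least $n-q+1$. It lies in $J(\pi')$, and hence in $\Delta$. This gives $\dim\pi'(\Delta)\le q-2$, a contradiction.
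\end{proof}

Both main theorems rest on the following statement.

\begin{prop}\label{key}
Let $X$ be a smooth flexible variety of dimension $n\ge4$ with an action $\exp(t_1\delta_1+t_2\delta_2)$ of $U=\G_a^2$. Suppose that the following conditions hold.
\begin{enumerate}
\item[(a)] There is a tight partial quotient $\pi:X\to Q$.
\item[(b)] There is $\sigma\in\Ker\delta_2$ such that $e_1=\delta_1\sigma$ is a nonzero $U$-invariant.
\item[(c)] There are a nonzero $e_2\in\bk[X]^U$ and a closed set $E\subset X$ of codimension at least $2$, containing $\{e_1=e_2=0\}$, such that $\exp(t\delta_2)$ is proper over $X\setminus(E\cup\{e_2=0\})$.
\end{enumerate}
Then there is a finite morphism $\A^{n-4}\to X$, and $X$ is universal.
\end{prop}

\begin{proof}
By (b) and (c) the general orbits have dimension $2$, so $q=\dim Q=n-2$. We may assume that $e_1,e_2\in\bk[Q]$ and $J(\pi)\subset E$.

\smallskip
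\emph{Step 1. There are a morphism $g:\A^q\to X$ and an open set $\Omega\subset\A^q$, with complement of codimension at least $2$, such that $g(\Omega)\cap E=\emptyset$ and $\pi\circ g$ is quasi-finite on $\Omega$.}

Put $X_0=X\setminus E$. The set $X_0\times_QX_0\times_QX_0$ has dimension at most $n+4$, so its codimension in $X^3$ is at least $2q$. Apply Lemma \ref{gen}(1) to a constant map $\A^q\to X$, with $S=\emptyset$. We get $g$ with two properties. First, the complement of $\Omega_0=g^{-1}(X_0)$ has codimension at least $2$. Second, the triples of distinct points of $\Omega_0$ lying in one fiber of $\pi\circ g$ form a set of dimension at most $3q-2q=q$. A point of $\Omega_0$ which is not isolated in its fiber is the first entry of at least a two-dimensional family of such triples. So these points form a closed subset of $\Omega_0$ of dimension at most $q-2$. Let $\Omega$ be its complement in $\Omega_0$.

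\smallskip
\emph{Step 2. The functions $a$ and $b$.}
By Zariski's Main Theorem, $\Omega$ is a dense open subset of an affine variety $\hat\Omega$ which is finite over $Q$. We have
\[
\bk[Q]\subset A:=\bk[\hat\Omega]\subset\bk[\Omega]=\bk[z_1,\dots,z_q].
\]
The nonzero polynomials $e_1,e_2\in\bk[z]$ have no common zero on $\Omega$, so they are coprime. Let $I\subset A$ be the ideal of $\hat\Omega\setminus\Omega$. Its elements have no common zero on $\Omega$, so no prime of height one in $\bk[z]$ contains $I$. Choose a nonzero $a_0\in I$ coprime to $e_2$, and then a nonzero $b_0\in I$ coprime to $a_0e_1$. The polynomials
\[
a=a_0e_1,\qquad b=b_0e_2
\]
are coprime. The principal open subsets of $\hat\Omega$ defined by $a$ and by $b$ lie in $\Omega$. Hence there is an integer $C\ge1$ such that
\begin{equation}\label{e2}
a^Cz_i\in A\quad\text{and}\quad b^Cz_i\in A\qquad(i=1,\dots,q).
\end{equation}

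\smallskip
\emph{Step 3. The morphism.}
By Theorem \ref{move} there is a closed subvariety $B\simeq\A^{q-2}$ of $\A^q$ which lies in $\Omega$ and misses $\{a=b=0\}$. Choose $u,v\in\bk[z]$ with $ua+vb=1$ on $B$. Define $f:B\to X$ by
\[
f(z)=\exp\bigl(u(z)^{N_1}\delta_1\bigr)\circ\exp\bigl(v(z)^{N_2}\delta_2\bigr)\,(g(z)).
\]
The positive integers $N_1$ and $N_2$ are chosen as follows. Let $C_1\ge1$ bound the degree of $\sigma\circ g$, and take $N_1>CC_1+1$. Let $B'=B\cap\{e_2\ne0\}$, regarded as a closed subvariety of $\A^{q+1}$ by means of $z'=(z,1/e_2(z))$. By (c) and base change, the morphism $B'\times\A^1\to B'\times X$, $(z',t)\mapsto(z',\exp(t\delta_2)(g(z)))$, is finite. It remains finite after composition with the automorphism $(z',x)\mapsto(z',\exp(u(z)^{N_1}\delta_1)(x))$ of $B'\times X$. By Lemma \ref{growth} there is $C_2$ such that, for $z'\in B'(K)$ and $t\in K$,
\begin{equation}\label{e3}
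\exp\bigl(u(z)^{N_1}\delta_1\bigr)\circ\exp(t\delta_2)(g(z))\in X(\cO)\ \Longrightarrow\ |t|\le\|z'\|^{C_2}.
\end{equation}
Take $N_2>CC_2$.

\smallskip
\emph{Step 4. The morphism $f$ is finite.}
Let $z\in B(K)$ and $f(z)\in X(\cO)$. Below all polynomials are evaluated at $z$. We have $\pi(g(z))=\pi(f(z))\in Q(\cO)$. As $A$ is integral over $\bk[Q]$, every element of $A$ has absolute value at most $1$. Together with \eqref{e2} this gives
\begin{equation}\label{e4}
|a|\le|e_1|,\qquad|b|\le|e_2|,\qquad|a|^C\|z\|\le1,\qquad|b|^C\|z\|\le1.
\end{equation}
Since $ua+vb=1$, we have $|ua|\ge1$ or $|vb|\ge1$.

Suppose that $|ua|\ge1$. By \eqref{e4}, $|u|\ge1$, $|e_1|\ge|u|^{-1}$ and $\|z\|\le|u|^C$. By (b),
\[
\sigma(f(z))=\sigma(g(z))+u^{N_1}e_1,
\]
and the left-hand side lies in $\cO$. Therefore
\[
|u|^{N_1-1}\le|u^{N_1}e_1|\le\|z\|^{C_1}\le|u|^{CC_1}.
\]
The choice of $N_1$ forces $|u|=1$, and so $\|z\|=1$.

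Suppose that $|vb|\ge1$. By \eqref{e4}, $|v|\ge1$, $|e_2|\ge|v|^{-1}$ and $\|z\|\le|v|^C$. Thus $z'\in B'(K)$ and $\|z'\|\le|v|^C$. Now \eqref{e3} with $t=v^{N_2}$ gives $|v|^{N_2}\le|v|^{CC_2}$. The choice of $N_2$ forces $|v|=1$, and again $\|z\|=1$.

\smallskip
So $f$ is a finite morphism $\A^{n-4}\to X$. A general $U$-orbit is a closed copy of $\A^2$ in $X$, and $\max(2,n-4)\ge\lfloor(n-1)/2\rfloor$ for all $n$. By Corollary \ref{crit}, $X$ is universal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Corollary \ref{crit} we may assume that $n=\dim X\ge4$. We first show that a general one-parameter subgroup of $\G_a^m$ is proper over the complement of a set of codimension at least $2$. The argument is that of \cite[Section 3]{Ka22}, carried out for all base points at once.

Embed $\G_a^m$ into $\PP^m$ with hyperplane at infinity $D$. Let $V$ be the intersection of $D\times X\times X$ with the closure in $\PP^m\times X\times X$ of the graph
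\[
\{(w,w.x,x)\mid w\in\G_a^m,\ x\in X\}.
\]
Then $\dim V\le m+n-1$. The graph is invariant under the action $(w,y,x)\mapsto(w+w',w'.y,x)$ of $w'\in\G_a^m$, and translations fix $D$ pointwise. So every nonempty fiber of the projection
\[
V\to D\times X,\qquad(\theta,y,x)\mapsto(\theta,x),
\]
contains an orbit and has dimension at least $2$. The closure of the image therefore has dimension at most $m+n-3$. Its fiber $E\subset X$ over a general $\theta\in D$ is closed and has dimension at most $n-2$.

Let $\exp(t\delta_2)$ be the one-parameter subgroup whose point at infinity is $\theta$. Its graph over $X\setminus E$ is closed in $\PP^m\times X\times(X\setminus E)$, so it is proper over $X\setminus E$. This is condition (c) of Proposition \ref{key} with $e_2=1$.

Choose a second subgroup $\exp(t\delta_1)$ of $\G_a^m$ such that $\delta_1$ and $\delta_2$ are linearly independent at a general point. By Theorem \ref{ros} the locally nilpotent derivation $\delta_1$ is nonzero on $\Ker\delta_2$. So there is $\sigma\in\Ker\delta_2$ with $\delta_1\sigma\ne0$ and $\delta_1^2\sigma=0$, which is condition (b). Condition (a) holds by Lemma \ref{tight}, and Proposition \ref{key} applies.
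\end{proof}

\section{Main Theorem II}

\begin{proof}[Proof of Theorem \ref{t2}]
All the listed varieties are smooth and flexible. We may again assume that $\dim X\ge4$, and we check the conditions of Proposition \ref{key}.

(1) Let $X\to Q_0$ be a principal $\G_a^2$-bundle, where $Q_0$ is a dense open subset of an affine variety $Q$. All fibers of $X\to Q$ have dimension $2$, so this is a tight partial quotient. A function $\sigma$ as in (b) is found as in the proof of Theorem \ref{t1}. The action identifies $\G_a^2\times X$ with the closed subvariety $X\times_{Q_0}X$ of $X\times X$. Hence (c) holds with $e_2=1$ and $E=\emptyset$.

(2) and (3). We treat both cases together by allowing $X_2=\A^1$. For $i=1,2$ choose a nontrivial action $\exp(t\delta_i)$ on $X_i$ and a function $\sigma_i\in\bk[X_i]$ such that $e_i=\delta_i\sigma_i$ is a nonzero element of $\Ker\delta_i$. Lemma \ref{tight} gives tight partial quotients $\pi_i:X_i\to Q_i$. Their product is a tight partial quotient for the $\G_a^2$-action on $X=X_1\times X_2$, because
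\[
J(\pi_1\times\pi_2)\subset(J(\pi_1)\times X_2)\cup(X_1\times J(\pi_2)).
\]
Condition (b) holds with $\sigma=\sigma_1$. The set $E=\{e_1=e_2=0\}$ has codimension at least $2$. If $y=\exp(t\delta_2)(x)$ and $e_2(x)\ne0$, then $t=(\sigma_2(y)-\sigma_2(x))/e_2(x)$. So $\exp(t\delta_2)$ is proper over $\{e_2\ne0\}$, and (c) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Put $n=\dim X$, so that $\dim Z\le\lfloor(n-1)/2\rfloor$. If $X$ is as in Theorem \ref{t1} or \ref{t2}, then the proofs above give a finite morphism $\A^{n-4}\to X$. For $n\ge10$ we have $\lfloor(n-1)/2\rfloor\le n-6$, and Theorem \ref{t3}(1) applies.

Now let $X$ be a connected linear algebraic group without nontrivial characters. It is generated by its $\G_a$-subgroups, so it is flexible. It is the semidirect product of its unipotent radical $R_u$ and a semisimple group $L$, whose rank $r$ is at most $n/3$. Let $U^+$ and $U^-$ be opposite maximal unipotent subgroups of $L$. The unipotent group $U^-\times U^+R_u$ acts on $X$ by left and right multiplication, and the orbit of the identity has dimension $m=n-r$. For $n\ge5$ we have
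\[
\lfloor(n-1)/2\rfloor\le n-\lfloor n/3\rfloor-2\le m-2,
\]
and Theorem \ref{t3}(1) applies. For $n\le4$ we have $\dim Z\le1$, and Theorem \ref{t3}(2) applies.
\end{proof}

\begin{rem}
The hypotheses on Picard groups are used only in Lemma \ref{tight}, so they can be replaced by the existence of the tight partial quotients in question. We do not know whether they can be dropped, or whether one can do without two commuting flows. By Corollary \ref{crit} the general question concerns the single variety $\A^{\lfloor(n-1)/2\rfloor}$. Its first open case is whether every smooth flexible fivefold admits a finite morphism from $\A^2$.
\end{rem}

\begin{thebibliography}{AFKKZ}

\bibitem[AFRW]{AFRW} R.~Andrist, F.~Forstneri\v c, T.~Ritter, E.~F.~Wold, \emph{Proper holomorphic embeddings into Stein manifolds with the density property}, J. Anal. Math. \textbf{130} (2016), 135--150.

\bibitem[AFKKZ]{AFKKZ} I.~Arzhantsev, H.~Flenner, S.~Kaliman, F.~Kutzschebauch, M.~Zaidenberg, \emph{Flexible varieties and automorphism groups}, Duke Math. J. \textbf{162} (2013), 767--823.

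\bibitem[BMS]{BMS} S.~Bloch, M.~P.~Murthy, L.~Szpiro, \emph{Zero cycles and the number of generators of an ideal}, M\'em. Soc. Math. France \textbf{38} (1989), 51--74.

\bibitem[FvS]{FvS} P.~Feller, I.~van Santen, \emph{Existence of embeddings of smooth varieties into linear algebraic groups}, J. Algebraic Geom. \textbf{32} (2023), 729--786.

\bibitem[FKZ]{FKZ} H.~Flenner, S.~Kaliman, M.~Zaidenberg, \emph{A Gromov--Winkelmann type theorem for flexible varieties}, J. Eur. Math. Soc. \textbf{18} (2016), 2483--2510; arXiv:1305.6417.

\bibitem[Hol]{Hol} A.~Holme, \emph{Embedding-obstruction for singular algebraic varieties in $\PP^N$}, Acta Math. \textbf{135} (1975), 155--185.

\bibitem[Ka91]{Ka91} S.~Kaliman, \emph{Extensions of isomorphisms between affine algebraic subvarieties of $k^n$ to automorphisms of $k^n$}, Proc. Amer. Math. Soc. \textbf{113} (1991), 325--334.

\bibitem[Ka21]{Ka21} S.~Kaliman, \emph{Lines in affine toric varieties}, Israel J. Math. (2022), DOI 10.1007/s11856-022-2332-4; arXiv:2102.07170.

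\bibitem[Ka22]{Ka22} S.~Kaliman, \emph{Embedding theorems for flexible varieties}, arXiv:2207.08639.

\bibitem[Ku]{Ku} Y.~Kusakabe, \emph{Thom's jet transversality theorem for regular maps}, arXiv:2004.13539.

\bibitem[PV]{PV} V.~L.~Popov, E.~B.~Vinberg, \emph{Invariant theory}, in: Algebraic Geometry IV, Encyclopaedia Math. Sci. \textbf{55}, Springer, 1994.

\bibitem[Qu]{Qu} D.~Quillen, \emph{Projective modules over polynomial rings}, Invent. Math. \textbf{36} (1976), 167--171.

\bibitem[Ro]{Ro} M.~Rosenlicht, \emph{On quotient varieties and the affine embedding of certain homogeneous spaces}, Trans. Amer. Math. Soc. \textbf{101} (1961), 211--223.

\bibitem[Sr]{Sr} V.~Srinivas, \emph{On the embedding dimension of an affine variety}, Math. Ann. \textbf{289} (1991), 125--132.

\bibitem[Swan]{Swan} R.~G.~Swan, \emph{A cancellation theorem for projective modules in the metastable range}, Invent. Math. \textbf{27} (1974), 23--43.

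\end{thebibliography}
\end{document}
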